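\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{fact}[theorem]{FACT}
\newtheorem{problem}[theorem]{PROBLEM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}

\newcommand{\Claim}[1]{\par\medskip\noindent{\bf Claim #1. }}
\newcommand{\pfclaim}{\par\noindent{\bf Proof of claim. }}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1 }}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\did}{{\langle d\rangle}}
\newcommand{\didt}{{\langle dt\rangle}}
\newcommand{\bod}{{[d]}}
\newcommand{\sem}[1]{[\![#1]\!]}
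\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KD}{\mathrm{KD4}}
\newcommand{\axG}{\mathrm{G}}
\newcommand{\sub}{\subseteq}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{The derivative logics of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1990, Shehtman asked for a description of the modal logics of dense-in-themselves metric spaces, with the diamond read as the Cantor derivative. Goldblatt and Hodkinson proved that $\KD\axG_1$ is the greatest of these logics. Here we describe all of them that have the finite model property, and we show that no comparable description covers the rest.

We define a \emph{subdivision} of a finite transitive frame by a contractibility condition on the fibres of a p-morphism. A consistent extension of K4 with the finite model property is the logic of a metric space if and only if its finite frames are closed under subdivision. The same criterion holds for the tangled derivative language and the mu-calculus. The space can be taken to be Polish, and it is dense in itself just when the logic contains $\did\top$. Every finite transitive frame validates a greatest logic of a metric space, which is the logic of an explicit subspace of Hilbert space.

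Between the logics of $\R$ and $\R^2$ we then find continuum many logics of metric spaces with the finite model property, continuum many logics of plane Peano continua, and a Kripke incomplete logic of a Peano continuum. Finally, the set of all logics of dense-in-themselves metric spaces is not Borel, or even analytic.
\end{abstract}

\section{Introduction}

McKinsey and Tarski \cite{MT} proposed two topological readings of the modal diamond. Under the first, as \emph{closure}, the logics of metric spaces are completely known. Every dense-in-itself metric space has the logic S4 \cite{MT,RS}, and the logics of arbitrary metric spaces form a countable chain, determined by Bezhanishvili, Gabelaia and Lucero-Bryan \cite{BGL}.

The second reading is as the \emph{derivative}: $\did\ph$ holds at the limit points of the set where $\ph$ holds. Dense-in-themselves metric spaces can now have different logics. The zero-dimensional ones have the logic $\KD$ \cite{Sh90,GH2}, the real line has $\KD\axG_2$ \cite{Sh00,LB}, and $\R^n$ for $n\geq2$ has $\KD\axG_1$ \cite{Sh90}. Roughly, the axiom $\axG_n$ says that no point cuts its neighbourhoods into more than $n$ pieces. Shehtman \cite[problem~1]{Sh90} asked for a description of all the logics of dense-in-themselves metric spaces, and in particular whether $\KD\axG_1$ is the greatest. Goldblatt and Hodkinson answered the second question positively (see \cite[remark~9.4]{GH}). As far as we know, the first has remained open, and so has the number of these logics. When isolated points are allowed there are continuum many, by a theorem of Bezhanishvili and Lucero-Bryan \cite{BL}. But their examples are distinguished by variable-free formulas, and over $\KD$ every such formula is equivalent to $\top$ or $\bot$.

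In this paper we take up the first question. Call a logic \emph{metric} if it is the logic of a non-empty metric space in the derivative semantics. Call a finite transitive frame $\HH$ a \emph{subdivision} of $\F$ if there is a p-morphism $q$ from $\HH$ onto $\F$ such that, whenever $q(h)$ sees a non-degenerate cluster $C$, the reflexive successors of $h$ lying over $C$ form a contractible preorder. Our main result (theorem~\ref{thm:main}) is this:
\begin{quote}
\emph{A consistent extension of\/ {\rm K4} with the finite model property is metric if and only if its class of finite frames is closed under subdivision.}
\end{quote}
The logics of dense-in-themselves metric spaces are just the metric logics containing $\did\top$. So this solves Shehtman's problem for logics with the finite model property. It covers spaces with isolated points as well, and it holds equally for the tangled derivative language and the mu-calculus. Without assuming the finite model property, it determines exactly which classes of finite frames arise from metric spaces (corollary~\ref{cor:classes}). We also show that among the metric logics valid in any given finite transitive frame there is a greatest (theorem~\ref{thm:greatest}). For a single reflexive point, this is the logic $\KD\axG_1$ of Goldblatt and Hodkinson's theorem.

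All the axioms mentioned so far concern connectedness, so the appearance of contractibility may be a surprise. It cannot be avoided: for each $k$, the theorem becomes false if we ask only that the homotopy groups vanish up to dimension $k$ (proposition~\ref{prop:sharp}).

We go on to examine the metric logics between those of the line and the plane. Continuum many have the finite model property, and continuum many are logics of plane Peano continua (theorem~\ref{thm:many}). One is Kripke incomplete (theorem~\ref{thm:incomplete}). Finally, the set of logics of dense-in-themselves metric spaces is not analytic (theorem~\ref{thm:analytic}). So these logics cannot be singled out by any Borel condition, nor by the existence of a countable frame or algebra related to the logic in a Borel way. In this precise sense the unrestricted form of Shehtman's problem has a negative answer, and some hypothesis such as the finite model property is needed.

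\smallskip

The proof of the main theorem has two steps.
\begin{enumerate}
\item If a metric space can be mapped onto a finite frame in a way that respects the derivative, then it can be so mapped onto every rooted subdivision of the frame. Here we combine the representation theorem of \cite{GH} with the extension property of contractible polyhedra.
\item With each finite frame $\F$ we associate a space $|\F|$, made of discrete sets and infinite-dimensional convex sets. From any model on $|\F|$ we select a finite model on a subdivision. Convexity supplies contractible fibres, and the infinite dimension lets us avoid a countable set of troublesome points.
\end{enumerate}
The nearest relative of the theorem that we know is the Nerve Criterion of Adam-Day, Bezhanishvili, Gabelaia and Marra \cite{Nerve}: an intermediate logic is the logic of a class of polyhedra iff it is the logic of a class of finite posets closed under taking nerves. There, valuations are restricted to open subpolyhedra. Here, both the metric spaces and the valuations are arbitrary. Our condition on fibres is modelled on Quillen's fibre lemma \cite{Q}.

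Section~\ref{sec:basic} collects the background. Part~I proves the main theorem. Part~II contains the examples and limitative results, and uses only the statements of part~I.

\section{Basic definitions}\label{sec:basic}

\subsection{Kripke frames}

Unless we say otherwise, \emph{frames are finite, non-empty and transitive}. We write $R$ for the relation of any frame and $R^*$ for its reflexive closure, and we say that $w$ \emph{sees} $v$ if $wRv$. We put $R(w)=\{v:wRv\}$, and similarly for $R^*$. A \emph{root} is a world $r$ such that $R^*(r)$ is the whole frame. A \emph{cluster} is an equivalence class of $R^*\cap(R^*)^{-1}$. It is \emph{degenerate} if it is an irreflexive singleton, and \emph{proper} if it has more than one element. Collapsing each cluster to a point gives a p-morphism from $\F$ onto its \emph{skeleton}, a frame without proper clusters whose reflexive worlds are the non-degenerate clusters of $\F$.

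A frame is \emph{serial} if every world sees some world, \emph{connected} if it is connected as an undirected graph, and \emph{locally connected} if each subframe $R(w)$ is connected.

\subsection{Languages and logics}

For a subset $S$ of a topological space, $\did S$ is the set of limit points of $S$. For a subset $S$ of a frame, $\did S$ is the set of worlds that see a member of $S$. In metric spaces and in frames, $\did$ distributes over finite unions and $\did\did S\sub\did S$. A subset $S$ of a space is \emph{dense in itself} if $S\sub\did S$, and \emph{scattered} if it has no non-empty dense-in-itself subset.

The basic language $\LL_\bod$ has countably many atoms, the boolean connectives, and $\did$, with $\sem{\did\ph}=\did\sem\ph$. We put $\bod\ph=\neg\did\neg\ph$, $\Box\ph=\ph\wedge\bod\ph$ and $\Diamond\ph=\ph\vee\did\ph$. The language $\LL^\mu_\bod$ adds fixed points. The language $\LL^\didt_\bod$ adds only the \emph{tangles} $\didt\Theta$, for non-empty finite sets $\Theta$ of formulas. Here $\sem{\didt\Theta}$ is the largest set $S$ such that $S\sub\did(\sem\theta\cap S)$ for all $\theta\in\Theta$.

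\begin{fact}\label{fact:mu}
Each $\LL^\mu_\bod$-formula is equivalent to some $\LL^\didt_\bod$-formula, simultaneously in all frames and all metric spaces.
\end{fact}

For frames this is due to Dawar and Otto \cite{DO}. It transfers to metric spaces because every $\LL^\mu_\bod$-formula valid in all finite transitive frames is valid in all T$_D$ spaces \cite{BBF}.

The \emph{logic} $L(X)$ of a space $X$, in any of these languages, is the set of formulas true everywhere in $X$ under all valuations. The logic of a disjoint sum of spaces is the intersection of their logics. An \emph{$L$-frame} is a frame validating every formula in $L$. By a \emph{logic with the finite model property} we mean the set of formulas valid in some non-empty class of frames. Our convention on transitivity loses nothing, since metric logics contain K4.

The logic $\KD$ is K4 plus $\did\top$, and a space validates $\did\top$ iff it is dense in itself. Writing $Q_i=p_i\wedge\bigwedge_{i\neq j\leq n}\neg p_j$, the formula $\axG_n$ is
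\[
\bod\bigvee_{i\leq n}\Box Q_i\to\bigvee_{i\leq n}\bod\neg Q_i.
\]
It is valid in any space in which each point $x$ has arbitrarily small open neighbourhoods $U$ such that $U\setminus\{x\}$ has at most $n$ components.

\subsection{Representations}

A \emph{representation} of a frame $\F$ over a space $X$, also called a d-morphism, is a map $\rho:X\to\F$ such that for all $w\in\F$,
\[
\did\rho^{-1}(w)=\{x\in X:\rho(x)Rw\}.
\]
Its range is closed under $R$, and the preimage of a generated subframe is open. Restricting a representation to an open subspace, or composing it with a p-morphism, gives a representation. Surjective representations preserve the truth of formulas of all three languages when valuations are pulled back \cite[proposition~8.5]{GH}.

The following lemma is the usual Jankov--Fine argument \cite{Fine}. For a frame $\F$ with root $r$, regard the worlds as atoms and put
\[
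\chi_\F=r\wedge\Box\Big(\bigvee_w w\wedge\bigwedge_{v\neq w}\neg(v\wedge w)\wedge\bigwedge_w\big(\did w\leftrightarrow\bigvee_{vRw}v\big)\Big).
\]

\begin{lemma}\label{lem:jankov}
For a rooted frame $\F$ and a metric space $X$, the following are equivalent: {\rm(1)} $\F$ is an $L(X)$-frame; {\rm(2)} $\chi_\F$ is satisfiable in $X$; {\rm(3)} $\F$ has a surjective representation over an open subspace of $X$.
\end{lemma}

\begin{proof}
As $\chi_\F$ is satisfiable in $\F$, (1) implies (2). Given (2), the second conjunct of $\chi_\F$ defines an open set. Sending each of its points to the atom true there is a representation. It has $r$ in its range, so it is surjective. Finally, (3) implies (1) because validity passes to open subspaces and along surjective representations.
\end{proof}

In the same way, if $\chi_\F$ is satisfiable in a frame $\HH$ then $\F$ is a p-morphic image of a generated subframe of $\HH$.

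We will use the main topological result of Goldblatt and Hodkinson in the following form. It is \cite[proposition~8.10]{GH}, applied to extend the empty representation.

\begin{fact}\label{fact:GH}
Let $G$ be a non-empty open subset of a dense-in-itself metric space, and let $\F$ be a connected, locally connected, serial frame. Then there is a surjective representation $\rho$ of $\F$ over $G$ such that $\cl G\setminus G\sub\did\rho^{-1}(w)$ for every $w\in\F$.
\end{fact}

\subsection{Some topology}

In a metric space we put $d(x,\emptyset)=\infty$. The next lemma is a variant of \cite[theorem~7.8(1)]{GH}, with a similar proof.

\begin{lemma}\label{lem:discrete}
Let $S$ be a subset of a metric space, and let $E_1,\ldots,E_k$ be closed sets contained in $\cl S\setminus S$. Then there are pairwise disjoint $I_1,\ldots,I_k\sub S$ with $\did I_i=E_i$ for each $i$.
\end{lemma}

\begin{proof}
Let $i(1),i(2),\ldots$ take each of the values $1,\ldots,k$ infinitely often. Recursively choose $Z_n$ to be a maximal subset of
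\[
\{s\in S:d(s,E_{i(n)})<1/n\}\setminus\bigcup_{m<n}Z_m
\]
whose points are at distance at least $1/n$ from each other. Let $I_i=\bigcup_{i(n)=i}Z_n$. No $Z_n$ has a limit point, and $E_i$ is closed, so $\did I_i\sub E_i$. Conversely, let $x\in E_i$ and $i(n)=i$. Then $x$ is a limit point of $S\setminus\bigcup_{m<n}Z_m$, so by maximality $d(x,Z_n)<2/n$. As $x\notin S$, it follows that $x\in\did I_i$.
\end{proof}

Let $P$ be a set of reflexive worlds in a frame. Its \emph{order complex} $\|P\|$ is the polyhedron with vertex set $P$ whose simplices are spanned by the non-empty sets of pairwise comparable worlds. We call $P$ \emph{contractible} if $\|P\|$ is. In that case $P$ is non-empty and connected. The following facts are standard: see \cite{Hu} for the first and \cite[\S1]{Q} for the others.

\begin{fact}\label{fact:homotopy}
\begin{enumerate}
\item A continuous map from a closed subset of a metric space into a contractible compact polyhedron extends continuously to the whole space.
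\item If $f:P\to P'$ is an order-preserving retraction onto $P'\sub P$, and $f(p)Rp$ for all $p$, then $\|P\|$ and $\|P'\|$ are homotopy equivalent. In particular, $P$ is contractible if one of its worlds sees all of $P$.
\item The simplices of a triangulation of a simplex, ordered by reverse inclusion, form a contractible poset.
\end{enumerate}
\end{fact}

\part{}

In this part we describe the metric logics with the finite model property. The language may be any of $\LL_\bod$, $\LL^\didt_\bod$ and $\LL^\mu_\bod$.

\section{Subdivisions}

\begin{definition}\label{def:sub}
A frame $\HH$ is a \emph{subdivision} of a frame $\F$ if there is a surjective p-morphism $q:\HH\to\F$ such that for every $h\in\HH$ and every non-degenerate cluster $C\sub R(q(h))$, the set
\[
\{k\in R(h):k\mbox{ is reflexive and }q(k)\in C\}
\]
is contractible. We say that $k$ lies \emph{over} $q(k)$.
\end{definition}

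For example, every frame is a subdivision of its skeleton, and every reflexive frame is a subdivision of a single reflexive point. An irreflexive root seeing just two incomparable reflexive worlds is not a subdivision of a point. Correspondingly, that frame has a surjective representation over $\R$ but not over $\R^2$.

\begin{proposition}\label{prop:lift}
Let $\HH$ be a rooted subdivision of $\F$, and let $X$ be a metric space. If $\F$ has a surjective representation over $X$, then so does $\HH$.
\end{proposition}

\begin{proof}
Let $\pi:X\to\F$ be the representation, let $q$ be as in definition~\ref{def:sub}, and let $r$ be a root of $\HH$. Passing to the skeleton, we may assume that $\F$ has no proper clusters. List its worlds so that none sees an earlier one. The first is $q(r)$.

We construct $\rho:X\to\HH$ in stages, one for each world $w$ in the list, and call $\rho(x)$ the \emph{label} of $x$. At stage $w$ we label the points of $S=\pi^{-1}(w)$ with worlds of $P=q^{-1}(w)$. For $h\in\HH$, let $E_h$ always denote the set of points labelled so far whose labels see $h$. We will ensure that $r$ is used as a label, and that after each stage,
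\begin{equation}\label{e:inv}
\did\rho^{-1}(h)=E_h
\end{equation}
for every $h$ lying over a world already dealt with. At the end, $\rho$ will be a representation with $r$ in its range, as required.

Consider the start of stage $w$. By \eqref{e:inv} and transitivity, $\dom\rho$ and all the sets $E_h$ are closed. The set $\cl S\setminus S$ consists of the points $x$ with $w\neq\pi(x)Rw$, all of which are labelled. Since $q$ is a p-morphism,
\begin{equation}\label{e:cover}
\cl S\setminus S=\bigcup_{p\in P}E_p.
\end{equation}
No world of $P$ sees a world from an earlier stage, so we need only secure \eqref{e:inv} for $h\in P$.

\step{Case 1: $w$ is irreflexive.}
Then $\did S=\cl S\setminus S$, and $R$ is empty on $P$. If $w=q(r)$ then $P=\{r\}$ and $\did S=\emptyset$, and we label all of $S$ with $r$. Otherwise, use lemma~\ref{lem:discrete} to choose disjoint sets $I_p\sub S$ with $\did I_p=E_p$, for $p\in P$. Label $I_p$ with $p$, and label each remaining $s\in S$ with a $p$ that minimises $d(s,E_p)$.

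Certainly $E_p\sub\did\rho^{-1}(p)$. Conversely, suppose that distinct points $s_n\in\rho^{-1}(p)\setminus I_p$ converge to $x$. By \eqref{e:cover}, $x\in E_{p'}$ for some $p'\in P$. So $d(s_n,E_p)\leq d(s_n,E_{p'})\to0$, and $x\in E_p$. This proves \eqref{e:inv}.

\step{Case 2: $w$ is reflexive.}
Then $S$ and $\cl S$ are dense in themselves. For $h\in\HH$ with $q(h)Rw$, let $P_h$ be the set of reflexive worlds in $P\cap R(h)$. These sets are contractible, and $P_r$ is the set of all reflexive worlds in $P$.

Let $p\in P$. Every $k\in P\cap R(p)$ sees the non-empty subset $P_k$ of the connected set $P_p$. So the frame $P\cap R(p)$ is serial and connected. As this holds for every $p\in P$, these frames are also locally connected, and fact~\ref{fact:GH} applies to them. If $r$ is a reflexive member of $P$, then $S$ is closed and $P=P\cap R(r)$, so a surjective representation of $P$ over $S$ completes the stage. Otherwise we proceed in three steps.

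\step{Step 1: the irreflexive worlds.}
Let $S'$ denote the part of $S$ not yet labelled. List the irreflexive worlds $p\in P$ so that none sees an earlier one, and treat them in turn. If $p=r$, label a single point of $S$ with $r$. If $p\neq r$, choose by lemma~\ref{lem:discrete} a subset of $S'$ whose derivative is the current set $E_p$, and label it with $p$.

Inductively, \eqref{e:inv} holds for the worlds treated so far, so $\dom\rho$ and the $E_h$ remain closed. Also, $S'=\cl S\setminus\dom\rho$ remains open and dense in $\cl S$, since each time we remove from the dense-in-itself set $S'$ a set with no limit point in $S'$. So $E_p\sub\cl S'\setminus S'$, and the lemma does apply.

\step{Step 2: a map into the order complex.}
From now on, $S'$ is the set left unlabelled by step~1, and $B$ is the closed set $\cl S\setminus S'$. Choose disjoint sets $I_p\sub S'$ with $\did I_p=E_p$, for $p\in P_r$. They are closed in $S'$. We do not label them yet.

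\Claim1 There is a continuous map $g:S'\to\|P_r\|$ such that
\begin{enumerate}
\item[(a)] $g$ sends $I_p$ to the vertex $p$, for each $p\in P_r$,
\item[(b)] each $x\in B$ has a neighbourhood $N$ with $g(N\cap S')\sub\|P_{\rho(x)}\|$.
\end{enumerate}
\pfclaim For $h\in\rho(B)$, put
\[
M_h=\bigcup_{k\notin R^*(h)}\rho^{-1}(k)\ \cup\bigcup_{p\in P_r\setminus P_h}I_p,
\qquad
K_h=\{s\in S':2d(s,\rho^{-1}(h))\leq d(s,M_h)\}.
\]
Then $K_h$ is closed in $S'$. A point labelled $h$ is not in $\cl M_h$, so it has a neighbourhood $N$ with $N\cap S'\sub K_h$. Every $s\in S'$ is at positive distance from $\dom\rho$. Hence $K_h$ misses $I_p$ unless $p\in P_h$. For the same reason $K_h\cap K_k=\emptyset$ if $h,k$ are $R^*$-incomparable: at a common point, each of the distances to $\rho^{-1}(h)$ and $\rho^{-1}(k)$ would be at most half the other.

Define $g$ on the sets $I_p$ by (a). Extend it over the sets $K_h$ one at a time, so that $g(K_h)\sub\|P_h\|$, treating $k$ before $h$ whenever $h$ sees $k$ but not conversely. When $K_h$ is reached, any earlier $K_k$ that meets it has $hR^*k$, and so $P_k\sub P_h$. So the part of $K_h$ on which $g$ is already defined is closed and is mapped into $\|P_h\|$, and fact~\ref{fact:homotopy}(1) provides the extension. Finally, extend $g$ to $S'$ using contractibility of $P_r$. This proves the claim.

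\step{Step 3: labelling $S'$.}
Write $P_r=\{p_1,\ldots,p_n\}$, and let $g_j(s)$ be the barycentric coordinate of $g(s)$ at $p_j$. Put
\[
O_j=\{s\in S':g_j(s)>1/(2n)\},\qquad G_j=O_j\setminus\cl\bigcup_{i<j}O_i.
\]
The $O_j$ cover $S'$. So the $G_j$ are disjoint open subsets of $\cl S$ whose union is dense. By (a), $I_{p_j}\sub G_j$. Apply fact~\ref{fact:GH} in the space $\cl S$ to label each non-empty $G_j$ by a representation of $P\cap R(p_j)$, so that
\begin{equation}\label{e:full}
\cl G_j\setminus G_j\sub\did\rho^{-1}(p)\quad\mbox{for all }p\in P\cap R(p_j).
\end{equation}
Let $s\in S'$ lie in no $G_j$. There is at least one $j$ with $s\in\cl G_j$, and $g_j(s)>0$ for each such $j$. So the corresponding worlds $p_j$ are pairwise comparable. Label $s$ with one that sees them all. Now every $s\in S'$ has the following property:
\begin{equation}\label{e:label}
\mbox{there is $j$ with }s\in\cl G_j,\ g_j(s)>0,\mbox{ and }p_jR\rho(s).
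\end{equation}

It remains to check, for $p\in P$, that $x\in\did\rho^{-1}(p)$ iff $x\in E_p$. Both sets lie in $\cl S$, so there are three possibilities.
\begin{enumerate}
\item $x\in G_j$ for some $j$. The equivalence holds because $G_j$ is open in $\cl S$ and is labelled by a representation of a generated subframe of $P$.
\item $x\in S'$ lies in no $G_j$. If $\rho(x)Rp$ then $x\in\did\rho^{-1}(p)$ by \eqref{e:full}. Conversely, all points of $\cl S$ close enough to $x$ lie in $S'$, and lie only in those $\cl G_j$ that contain $x$. By \eqref{e:label} and the choice of $\rho(x)$, their labels are seen by $\rho(x)$.
\item $x\in B$. Suppose that $\rho(x)Rp$. If $p$ is irreflexive then $x\in\did\rho^{-1}(p)$ by step~1. If $p=p_j$ then $x\in\did I_p\setminus S'\sub\cl G_j\setminus G_j$, and \eqref{e:full} gives the same conclusion. Conversely, $\rho(x)$ sees the labels of all other points of $S$ close enough to $x$. For points outside $S'$ this holds by step~1, and for points of $S'$ it follows from (b) and \eqref{e:label}.
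\end{enumerate}
This completes the stage, and the proof.
\end{proof}

\begin{corollary}\label{cor:closed}
For any metric space $X$, every subdivision of an $L(X)$-frame is an $L(X)$-frame.
\end{corollary}

\begin{proof}
Let $q:\HH\to\F$ be as in definition~\ref{def:sub}, where $\F$ is an $L(X)$-frame. For each $h\in\HH$, the frame $R^*(h)$ is a subdivision of the rooted $L(X)$-frame $R^*(q(h))$. By lemma~\ref{lem:jankov} and the proposition, $R^*(h)$ is an $L(X)$-frame. Hence so is $\HH$.
\end{proof}

\section{The space of a frame}

We now show that subdivision is the only new closure condition that metric spaces impose.

\subsection{Definition}

Let $\F$ be a frame without proper clusters. Let $\E$ be the Hilbert space direct sum of copies of $\ell_2$, one for each world. For $w\in\F$, let $\E_w$ be the sum of the copies indexed by the worlds $v$ with $vR^*w$, and let $\xi_w$ be the first coordinate function of the copy indexed by $w$. Put
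\[
C_w=\{y\in\E_w:\xi_w(y)>0\},\qquad \partial_w=\{y\in\E_w:\xi_w(y)=0\}.
\]
If $w$ is reflexive, let $Y_w=C_w$. If not, use lemma~\ref{lem:discrete} to fix $Y_w\sub C_w$ with $\did Y_w=\partial_w$.

\begin{definition}
The space $|\F|$ is the subspace $\bigcup_{w\in\F}Y_w$ of $\E$. For a frame with proper clusters, $|\F|$ is the space of its skeleton.
\end{definition}

For $v\neq w$, we have $C_v\sub\partial_w$ if $vRw$, and $C_v\cap\E_w=\emptyset$ otherwise. So the $Y_w$ are disjoint, and the map $\pi$ sending $Y_w$ to $w$ is a surjective representation of $\F$ over $|\F|$. Each $Y_w$ is open in its closure. So $|\F|$ is a $G_\delta$ subset of $\E$, and hence Polish.

\subsection{Selecting a finite model}

\begin{proposition}\label{prop:select}
Let $\F$ be a frame without proper clusters. Every formula satisfiable in $|\F|$ is satisfiable in a subdivision of a generated subframe of $\F$.
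\end{proposition}

The proof takes up the rest of this section. By fact~\ref{fact:mu} we may suppose that the formula $\ph$ is in $\LL^\didt_\bod$. Fix a valuation on $Y=|\F|$ under which it is satisfied.

\paragraph{Types.}
The \emph{type} $\tp(y)$ of $y\in Y$ consists of the world $\pi(y)$, which it is said to lie \emph{over}, together with the set of subformulas of $\ph$ true at $y$. There are finitely many types. Write $[t]$ for the set of points of type $t$, and put
\[
D(y)=\{t:y\in\did[t]\}.
\]
Call $y$ \emph{lone} if $\tp(y)\notin D(y)$, and \emph{thick} if it lies in a dense-in-itself subset of $[\tp(y)]$. No point is both, and thick points lie over reflexive worlds. Call $y$ \emph{good} if it is lone or thick. A non-empty relatively open subset of $[t]$ either has an isolated point or is dense in itself, so the good points of $[t]$ are dense in $[t]$. The set $T$ of points that are not thick is a finite union of scattered subsets of a separable metric space. So $T$ is countable.

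For each $y\in Y$, fix an open ball $N(y)$ of $\E$, with centre $y$ and radius $\eps(y)$, that misses $[t]\setminus\{y\}$ for all $t\notin D(y)$. Then for $z\in N(y)\cap Y$,
\begin{equation}\label{e:near}
D(z)\sub D(y),\quad\mbox{and}\quad\tp(z)\in D(y)\mbox{ unless $z=y$ and $y$ is lone.}
\end{equation}

\paragraph{Sketches.}
A \emph{sketch} is a frame without proper clusters in which each world $h$ has been given a good point $y_h$, its \emph{location}, so that
\begin{enumerate}
\item[S1.] $h$ is reflexive iff $y_h$ is thick,
\item[S2.] if $hRk$ then $y_k\in N(y_h)$ and $\tp(y_k)\in D(y_h)$.
\end{enumerate}
Put $q(h)=\pi(y_h)$. By S2, $hRk$ implies $q(h)Rq(k)$. Let
\[
V_h=\bigcap_{gR^*h}N(y_g).
\]
This is a convex open neighbourhood of $y_h$ in $\E$, and $V_k\sub V_h$ if $hRk$. We will extend sketches only by adding worlds that see no old world, so $V_h$ will never change.

The \emph{rank} of $h$ is $2|D(y_h)|$ if $h$ is reflexive, and $2|D(y_h)|+1$ if not. \emph{Every successor $k$ of an irreflexive world $h$ has smaller rank than $h$.} For $D(y_k)\sub D(y_h)$, and if equality holds then $y_k$ is not lone, by S2.

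An irreflexive world $h$ \emph{needs} all the types in $D(y_h)$. A reflexive world $h$ \emph{needs} the type $t$ if $y_h$ is a limit point of $\{z\in[t]:D(z)\neq D(y_h)\}$. We have:
\begin{equation}\label{e:need}
\mbox{if $q(h)Rw$, then $h$ needs a type over $w$, unless $h$ is reflexive and $q(h)=w$.}
\end{equation}
Indeed, $D(y_h)$ contains a type $t$ over $w$, since $y_h\in\did Y_w$. If $h$ is reflexive and $q(h)\neq w$, then $w$ does not see $q(h)$, so $\tp(y_h)\in D(y_h)\setminus D(z)$ for all $z\in[t]$.

Suppose that $h$ needs $t$. A \emph{witness} for this need is a good point $z\in V_h\cap[t]$ that is not yet a location, with $D(z)\neq D(y_h)$ if $h$ is reflexive. Witnesses exist: take a point $z'$ with all these properties except perhaps goodness, and then a good point of $[t]\cap N(z')$ close enough to $z'$. To \emph{attach} $z$ to $h$ is to add a world located at $z$, reflexive or not according to S1, and seen by just those old worlds $g$ with $gR^*h$. By \eqref{e:near}, the result is a sketch.

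For $w\in R(q(h))$, say that $h$ is \emph{finished at $w$} if
\begin{enumerate}
\item[F1.] each type over $w$ needed by $h$ is $\tp(y_k)$ for some successor $k\neq h$ of $h$, and
\item[F2.] if $w$ is reflexive, the reflexive successors of $h$ over $w$ form a contractible set.
\end{enumerate}
The next lemma is where the geometry of $|\F|$ is used.

\begin{lemma}\label{lem:span}
Let $w$ be reflexive. Let $A$ be a non-empty set of worlds $h$ of a sketch, each satisfying $q(h)Rw$ and having no successor over $w$. Then the sketch can be extended by worlds over $w$ so that all members of $A$ and all new irreflexive worlds are finished at $w$. Each new world is seen by some member of $A$, and an old world $g$ sees a new world $k$ iff $gR^*hRk$ for some $h\in A$.
\end{lemma}

\begin{proof}
For each $h\in A$, choose a witness for each type over $w$ that $h$ needs. Attach the lone witnesses to $h$, and put the thick ones aside in a set $Z_h$. Treat the new worlds in the same way, and continue. The new worlds are irreflexive, so ranks decrease and the process stops. Let $A^+$ consist of $A$ and the new worlds.

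Let $\Delta$ be a simplex whose vertices are the pairs $(k,z)$ with $k\in A^+$ and $z\in Z_k$. For $h\in A^+$, let $\Delta_h$ be the face spanned by the vertices $(k,z)$ with $hR^*k$. It is non-empty, because by \eqref{e:need} every member of $A^+$ received a witness, and the process stopped. If $hRk$ then $\Delta_k\sub\Delta_h$.

\Claim1 There is a continuous map $j:\Delta\to Y_w\setminus T$ such that $j(k,z)=z$ for each vertex $(k,z)$, and $j(\Delta_h)\sub V_h$ for each $h\in A^+$.
\pfclaim Define $j$ on the vertices as stated. Then take the faces $\sigma$ of positive dimension one at a time. Send the barycentre of $\sigma$ to a point of
\[
U_\sigma=Y_w\cap\bigcap\{V_h:h\in A^+,\ \sigma\sub\Delta_h\}
\]
that, for each $x\in T$, is outside the linear span of $x$ and the values of $j$ chosen so far. The set $U_\sigma$ contains the images of the vertices of $\sigma$, so it is a non-empty open subset of the infinite-dimensional Hilbert space $\E_w$. By Baire's theorem it is not covered by countably many finite-dimensional subspaces, so the choice can be made.

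Extend $j$ affinely over the simplices of the barycentric subdivision. By convexity, $j(\Delta)\sub Y_w$ and $j(\Delta_h)\sub V_h$. Suppose that some $x\in T$ is a convex combination, with positive coefficients, of the images of the vertices of one of these simplices. That simplex is not just a vertex of $\Delta$, since the points of the $Z_k$ are thick. So it includes the barycentre of a face of positive dimension. The last such barycentre to be treated was sent into the span of $x$ and earlier values, a contradiction. This proves the claim.

\medskip

By compactness, there is $\delta>0$ such that the $\delta$-neighbourhood of $j(\Delta_h)$ is contained in $V_h$ for each $h\in A^+$. For $c\in j(\Delta)$ put $\eta(c)=\min(\delta,\eps(c))/3$. Choose a finite set $C\sub j(\Delta)$, containing all the $Z_k$, such that the open balls with centres $c\in C$ and radii $\eta(c)$ cover $j(\Delta)$. Let $\eta_0$ be the least of these radii. Take an iterated barycentric subdivision $\Sigma$ of $\Delta$ so fine that $j(\sigma)$ has diameter less than $\eta_0$ for every simplex $\sigma\in\Sigma$.

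For each vertex $a$ of $\Sigma$, choose $c_a\in C$ with $d(j(a),c_a)<\eta(c_a)$, taking $c_a=j(a)$ when $a$ is a vertex of $\Delta$. For $\sigma\in\Sigma$, let $y_\sigma$ be one of the points $c_a$, for $a$ a vertex of $\sigma$, at which $\eta$ is largest. It is a thick point of $Y_w$. If $\sigma\sub\Delta_h$ then $y_\sigma\in V_h$, by the choice of $\delta$. If $\tau$ is a face of $\sigma$, then
\[
d(y_\tau,y_\sigma)<\eta(y_\tau)+\eta_0+\eta(y_\sigma)\leq3\eta(y_\sigma)\leq\eps(y_\sigma),
\]
so $y_\tau\in N(y_\sigma)$.

Add each $\sigma\in\Sigma$ as a reflexive world with location $y_\sigma$. Let $\sigma$ see its faces. Let a world $g$ already present see $\sigma$ iff $gR^*h$ and $\sigma\sub\Delta_h$ for some $h\in A^+$. The relation is transitive, and by the last paragraph and \eqref{e:near} we have a sketch.

Let $h\in A^+$. All its witnesses are now locations of successors of $h$, so F1 holds. Its reflexive successors over $w$ are exactly the simplices of $\Sigma$ contained in $\Delta_h$, so F2 holds by fact~\ref{fact:homotopy}(3). For the last sentence of the lemma, note that $\Delta$ may have simplices that lie in no $\Delta_h$. We discard these, which affects nothing above.
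\end{proof}

\begin{lemma}\label{lem:finish}
For every good point $y$, there is a sketch with a root located at $y$ in which each world $h$ is finished at every $w\in R(q(h))$.
\end{lemma}

\begin{proof}
Start with one world $r$, located at $y$. List $R^*(\pi(y))$ so that no world sees an earlier one, and deal with its members $w$ in turn. At stage $w$ we add only worlds over $w$, and arrange that every $h$ with $q(h)Rw$ is finished at $w$. This does not disturb the earlier stages.

If $w$ is irreflexive, attach to each $h$ with $q(h)Rw$ a witness for each type over $w$ that it needs.

Suppose that $w$ is reflexive. Apply lemma~\ref{lem:span} to the set of all worlds $h$ with $q(h)Rw$, unless $w=q(r)$ and $r$ is reflexive, in which case omit this step. The only worlds that can now be unfinished at $w$ are reflexive worlds over $w$. These always satisfy F2, by fact~\ref{fact:homotopy}(2).

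To \emph{complete} such a world $p$, attach to it a witness for each type over $w$ that it needs, and apply lemma~\ref{lem:span} to $\{k\}$ for each irreflexive world $k$ so attached. Afterwards $p$ and the new irreflexive worlds are finished at $w$. An old world sees all the new worlds if it sees $p$, and none of them otherwise. So if an old world $h$ gains reflexive successors over $w$, then sending them all to $p$ is a retraction of the new set of such successors onto the old one, of the kind in fact~\ref{fact:homotopy}(2). Thus finished worlds stay finished.

Complete every reflexive world over $w$, then every reflexive world that this creates, and so on. The finitely many worlds created in completing $p$ all have smaller rank than $p$: this is true of the attached worlds by the definition of a witness, and the others are successors of irreflexive attached worlds. So the process stops, and the stage is over.
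\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:select}]
Choose a good point $y$ satisfying $\ph$, and take a sketch as in lemma~\ref{lem:finish}. By \eqref{e:need}, F1 and F2, the map $q$ shows that it is a subdivision of the generated subframe $R^*(\pi(y))$ of $\F$. We have still to provide for the types that reflexive worlds do not need.

Call a non-empty set $\Gamma$ of types \emph{tangled} if there is a non-empty $S\sub Y$ with $S\sub\did(S\cap[t])$ for all $t\in\Gamma$. Let $h$ be reflexive. Then $\{\tp(y_h)\}$ is tangled, since $y_h$ is thick. Let $\Gamma_h$ be the set of types in $D(y_h)$ that $h$ does not need. There is an open neighbourhood $U$ of $y_h$ in $Y$ such that all points of $U$ with types in $\Gamma_h$ belong to
\[
S=\{z\in U:D(z)=D(y_h)\}.
\]
Hence $y_h\in S\sub\did(S\cap[t])$ for all $t\in\Gamma_h$. So $\Gamma_h$ is empty or tangled, and each of its members is the type of a point $z$ with $D(z)=D(y_h)$.

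Form a frame $\HH$ by replacing each world $h$ of the sketch with a \emph{block}. The block contains $h$, to which we give the type $\tp(y_h)$. If $h$ is reflexive and $\Gamma_h\neq\emptyset$, it also contains a non-degenerate cluster strictly above $h$, with one world of each type in $\Gamma_h$. Worlds in different blocks are related as the corresponding worlds of the sketch are. Let $q$ be constant on each block. It is still a p-morphism.

Let $u\in\HH$ be in the block of $h$, let $w\in R(q(u))$ be reflexive, and consider the set of reflexive successors of $u$ over $w$. If $u$ is reflexive and $q(u)=w$, then $u$ belongs to this set and sees all of it. Otherwise, collapsing the blocks retracts it onto the corresponding set for $h$ in the sketch. In either case it is contractible, by fact~\ref{fact:homotopy}(2). So $\HH$ is a subdivision of $R^*(\pi(y))$.

By construction, S2, \eqref{e:near} and F1, the following hold for each $u$ in the block of $h$.
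\begin{enumerate}
\item[(i)] The type of $u$ is the type of some point $z_u$ with $D(z_u)=D(y_h)$.
\item[(ii)] The set of types of successors of $u$ is $D(y_h)$, and so is $D(z_u)$.
\item[(iii)] If $u$ is reflexive, the set of types in its cluster is tangled.
\end{enumerate}
Make an atom true at $u$ iff it belongs to the type of $u$. We show by induction that the same then holds for every subformula of $\ph$. The boolean cases are immediate, and the case of $\did$ follows from (i) and (ii).

Consider $\psi=\didt\Theta$. If $\psi$ is in the type of $u$, then $z_u\in\did\sem{\theta\wedge\psi}$ for each $\theta\in\Theta$. By (ii), $u$ has a successor whose type contains $\theta$ and $\psi$. So, inductively, the set of worlds whose types contain $\psi$ shows that $\psi$ is true at all of them. Conversely, suppose that $\psi$ is true at $u$. As $\HH$ is finite, $u$ sees a non-degenerate cluster in which each $\theta\in\Theta$ is true somewhere. By (iii), the set $\Gamma$ of types in this cluster is tangled, say by $S$. Inductively, each $\theta$ belongs to a type in $\Gamma$, so $S\sub\sem\psi$. Since $S$ meets $[t]$ for each $t\in\Gamma$, these types contain $\psi$. By (ii), $z_u\in\did\sem\psi\sub\sem\psi$. So $\psi$ is in the type of $u$.

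In particular, $\ph$ is true at the root of $\HH$.
\end{proof}

\section{Metric logics with the finite model property}

\begin{theorem}\label{thm:greatest}
For every frame $\F$, the logic $L(|\F|)$ is the greatest metric logic valid in $\F$. It is the logic of the class of subdivisions of generated subframes of the skeleton of $\F$, and so has the finite model property.
\end{theorem}

\begin{proof}
The skeleton has a surjective representation over $|\F|$, so it is an $L(|\F|)$-frame. By corollary~\ref{cor:closed}, so is every frame in the stated class, including $\F$. By proposition~\ref{prop:select}, every formula valid in that class belongs to $L(|\F|)$. Finally, if $\F$ validates $L(X)$ for a metric space $X$, then by corollary~\ref{cor:closed} so does the whole class. So $L(X)\sub L(|\F|)$.
\end{proof}

For a class $\mathcal C$ of frames, let $|\mathcal C|$ be the disjoint sum of the spaces $|\F|$, taking one $\F$ from each isomorphism type in $\mathcal C$. The sum is countable, so $|\mathcal C|$ is Polish.

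\begin{theorem}\label{thm:main}
Let $L$ be a logic with the finite model property, in any of the languages $\LL_\bod$, $\LL^\didt_\bod$ and $\LL^\mu_\bod$. Let $\mathcal C$ be the class of finite $L$-frames. The following are equivalent.
\begin{enumerate}
\item $L$ is the logic of a metric space.
\item $\mathcal C$ is closed under subdivision.
\item $L$ is the logic of the Polish space $|\mathcal C|$.
\end{enumerate}
Moreover, $L$ is the logic of a dense-in-itself metric space iff these conditions hold and $\did\top\in L$.
\end{theorem}

\begin{proof}
By corollary~\ref{cor:closed}, (1) implies (2), and trivially (3) implies (1). Assume (2). As $\mathcal C$ is also closed under skeletons and generated subframes, theorem~\ref{thm:greatest} gives $L\sub L(|\F|)$ for each $\F\in\mathcal C$. If $\ph\notin L$ then $\ph$ fails in some $\F\in\mathcal C$, and so, by the same theorem, in $|\F|$. This proves (3). The last assertion holds because a space validates $\did\top$ iff it is dense in itself.
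\end{proof}

We also obtain a description, in the style of the Goldblatt--Thomason theorem, of the classes of finite frames that arise from arbitrary metric spaces.

\begin{corollary}\label{cor:classes}
A non-empty class $\mathcal C$ of frames is the class of all finite $L(X)$-frames for some metric space $X$ iff it is closed under generated subframes, p-morphic images, finite disjoint unions and subdivisions. In that case, $X$ can be taken to be dense in itself iff all frames in $\mathcal C$ are serial.
\end{corollary}

\begin{proof}
The conditions are necessary, by corollary~\ref{cor:closed} and the usual preservation results. Given them, take $X=|\mathcal C|$, which is dense in itself if the frames in $\mathcal C$ are serial. By theorem~\ref{thm:greatest}, $L(X)$ is the logic of $\mathcal C$. If $\G$ is a rooted $L(X)$-frame, then $\chi_\G$ is satisfiable in a member of $\mathcal C$, so $\G\in\mathcal C$. Any other frame is a p-morphic image of the disjoint union of its rooted generated subframes.
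\end{proof}

\part{}

In this part we construct dense-in-themselves metric spaces with prescribed behaviour. The language is $\LL_\bod$. A \emph{Peano continuum} is a compact, connected, locally connected metric space, here always with more than one point.

\section{Simulating marked spaces}

\subsection{A translation}

A \emph{marked space} is a non-empty compact subset $K$ of some $\R^m$, together with closed subsets $E_0=K,E_1,E_2,\ldots$, its \emph{marks}. A \emph{marked formula} may contain constants $e_n$, interpreted as the $E_n$, but may not contain the two reserved atoms $a,b$. It is \emph{valid in $K$} if it is true everywhere under all valuations of its atoms.

We will make the marks definable by variable-free formulas, an idea suggested by \cite{BL}. This introduces isolated points. We then remove them by using the resulting space as a seam along which two cubes are glued. The formulas required are as follows. Write $\psi^\kappa$ for the \emph{relativisation} of $\psi$ to $\kappa$, which replaces each $\did(\cdot)$ by $\did(\kappa\wedge\cdot)$. Put
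\begin{align*}
\lambda_n&=\did^n\top\wedge\neg\did^{n+1}\top,\\
\beta&=\did\Box\did\top\wedge\did\lambda_0,\\
\nu_n&=\did(\beta\wedge\neg\did\beta\wedge\did\lambda_n\wedge\neg\did\lambda_{n+1}),\\
s&=\neg a\wedge\neg b,\\
\sigma&=\Box\Big(\neg(a\wedge b)\wedge(a\to\bod a)\wedge(b\to\bod b)\wedge\big(s\to\did a\wedge\did b\wedge\Diamond(s\wedge\bod\neg s)\big)\Big),\\
\kappa&=\sigma\wedge s\wedge\did s,\\
\eps_n&=\kappa\wedge\nu_n^\kappa.
\end{align*}
For a marked formula $\ph$, let $\ph'$ be the result of substituting $\eps_n$ for each $e_n$ in $\ph^{\eps_0}$, and put $\ph^\dagger=\eps_0\to\ph'$. Relativisation corresponds to passing to a subspace or subframe, so the next lemma follows by induction on formulas.

\begin{lemma}\label{lem:rel}
Let $Z$ be a topological space or a possibly infinite Kripke frame, and fix values for $a$ and $b$ in $Z$. Let $Z_0$ be the subspace or subframe defined by $\eps_0$, with $e_n$ interpreted as $Z_0\cap\sem{\eps_n}$. Then $\ph$ is valid in $Z_0$ iff $\ph^\dagger$ is true throughout $Z$ under all valuations of the other atoms.
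\end{lemma}

\subsection{The construction}

Call a finite partition of a metric space \emph{regular} if the derivative of each block is a union of blocks. The blocks then form a frame, with $vRw$ iff $v\sub\did w$, and the quotient map is a surjective representation.

\begin{proposition}\label{prop:sim}
For every marked space $K$ there is a Peano continuum $X\supseteq K$ with the following properties.
\begin{enumerate}
\item $L(\R)\sub L(X)\sub L(\R^2)$.
\item A marked formula $\ph$ is valid in $K$ iff $\ph^\dagger\in L(X)$. There are values $A,B$ for $a,b$ under which each $\eps_n$ defines $E_n$.
\item If $K$ is zero-dimensional then $X$ embeds in $\R^2$.
\item If only finitely many marks are non-empty, then any regular partition of $K$ in which the marks are unions of blocks extends to a regular partition of $X$ having $A$ and $B$ as blocks.
\end{enumerate}
\end{proposition}

\begin{proof}
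We construct spaces $K\sub K_1\sub K_2\sub X$, identifying a space with its product with $\{0\}$.

Let $N_n\sub\R$ be the union of a Cantor set in $[-1,0]$ containing $0$ and a copy in $[0,1]$ of the ordinal space $\omega^{n+1}+1$ whose last point is $0$. Call $0$ the \emph{centre}. In $N_n$, the formula $\Box\did\top$ defines the Cantor set without the centre. For $i\leq n$, $\lambda_i$ defines the points of Cantor--Bendixson rank $i$, which accumulate at the centre, and for $i>n$ it is false everywhere. So $\beta$ holds only at the centre, and the centre satisfies $\did\lambda_i\wedge\neg\did\lambda_{i+1}$ iff $i=n$.

Place copies $N_{n,i}$ of $N_n$, for $n,i<\omega$, in pairwise disjoint closed subintervals of $(0,1]$, so that each neighbourhood of $0$ contains all but finitely many of the intervals. Choose finite sets $Z_{n,i}\sub E_n$ that come within $2^{-i}$ of each point of $E_n$. Put
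\[
K_1=(K\times\{0\})\cup\bigcup_{n,i}(Z_{n,i}\times N_{n,i}).
\]
This space is compact, and each copy $\{z\}\times N_{n,i}$ is clopen in it. The set of centres of copies of $N_n$ has derivative $E_n$. Since $E_0=K$, the formula $\did\beta$ defines $K$. It follows that $\nu_n$ defines $E_n$ in $K_1$.

Next choose finite sets $Z_i\sub K_1$ that come within $2^{-i}$ of each point of $K_1$, and put
\[
K_2=(K_1\times\{0\})\cup\bigcup_i(Z_i\times\{2^{-i}\}).
\]
Then $K_2$ is compact, its isolated points are dense, and $\did K_2=K_1$. Embed $K_2$ in a Euclidean cube $Q$ of diameter $1$. If $K$ is zero-dimensional then so is $K_2$, and we take $Q$ to be an interval. Finally, put
\[
X=\{(u,v)\in Q\times[-2,2]:|v|\geq d(u,K_2)\},
\]
and let $A$ and $B$ be the parts of $X$ where $v>0$ and $v<0$. This gives (3).

The set $A\cup K_2$ is homeomorphic to $Q\times[0,1]$, with $K_2$ lying in the base, and so is $B\cup K_2$. So $X$ consists of two cubes of dimension at least $2$ glued along $K_2$. It is a Peano continuum, $K_2\sub\cl A\cap\cl B$, and:
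\begin{itemize}
\item each $x\notin K_2$ has arbitrarily small open neighbourhoods $U$ with $U\setminus\{x\}$ connected;
\item each $x\in K_2$ has arbitrarily small open neighbourhoods $U$ with $U\cap A$ and $U\cap B$ connected, so that $U\setminus\{x\}$ has at most two components.
\end{itemize}
Hence $X$ validates $\KD\axG_2=L(\R)$. Also $L(X)\sub\KD\axG_1=L(\R^2)$ by \cite[theorem~9.3]{GH}. This gives (1).

\Claim1 Under any valuation, $\sigma\wedge s$ defines a relatively open subset of $K_2$. If $a,b$ have the values $A,B$, it defines $K_2$.
\pfclaim The second statement is clear. For the first, work in the open set $O=\sem\sigma$, where $a$ and $b$ define disjoint open sets. If $x\in O$ is an isolated point of $\sem s$, then $a$ and $b$ disconnect all its small punctured neighbourhoods, so $x\in K_2$. Such points are dense in $O\cap\sem s$, so $O\cap\sem s\sub K_2$.

Now let $x\in O\cap\sem s$, and choose an open neighbourhood $U\sub O$ of $x$ with $U\cap A$ and $U\cap B$ connected. Each of these two sets is contained in $\sem a$ or in $\sem b$. Their union is dense in $U$, and both $\sem a$ and $\sem b$ meet $U$. So one is contained in $\sem a$ and the other in $\sem b$. Every point of $U\cap K_2$ is in the closure of both, and therefore satisfies $s$. This proves the claim.

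\medskip

So $\kappa$ always defines a relatively open subset of $K_1$, and $\eps_n$ defines $E_n\cap\sem\kappa$. Thus $\eps_0$ defines an open subspace of $K$, carrying the induced marks, and for the values $A,B$ it defines $K$. Now (2) follows from lemma~\ref{lem:rel}.

For (4), divide $N_n$ into its centre, the rest of its Cantor set, and its points of rank $i$ for each $i\leq n$. For each $n$ with $E_n\neq\emptyset$ and each of these pieces, take as a block the union of its copies in $K_1$. The derivative of such a block is the union of $E_n$ and some blocks of the same kind. Add the blocks $K_2\setminus K_1$, $A$ and $B$, whose derivatives are $K_1$, $A\cup K_2$ and $B\cup K_2$.
\end{proof}

\section{Between the line and the plane}

\subsection{The number of logics}

\begin{theorem}\label{thm:many}
Between $L(\R)$ and $L(\R^2)$ there are:
\begin{enumerate}
\item continuum many logics of Peano continua in the plane;
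\item metric logics $L_S$ with the finite model property, for the non-empty sets $S$ of positive integers, such that $L_S\sub L_{S'}$ iff $S\supseteq S'$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a set $S$ of positive integers, let $K$ be a single point, with $E_n=K$ for $n\in S\cup\{0\}$ and $E_n=\emptyset$ otherwise. Let $X_S$ be the plane continuum given by proposition~\ref{prop:sim}. For $n\geq1$ we have $(\neg e_n)^\dagger\in L(X_S)$ iff $n\notin S$. This proves part~1.

Let $\F_n$ be the frame of the regular partition of $X_{\{n\}}$ given by proposition~\ref{prop:sim}(4). By theorem~\ref{thm:greatest}, $L(|\F_n|)$ contains $L(X_{\{n\}})$. So it contains $L(\R)$, and $(\neg e_m)^\dagger$ for every positive $m\neq n$. It does not contain $(\neg e_n)^\dagger$, which fails in $\F_n$ because $A$ and $B$ are blocks. Put $L_S=\bigcap_{n\in S}L(|\F_n|)$. This has the finite model property, and is the logic of a dense-in-itself metric space, so is contained in $L(\R^2)$. It contains $(\neg e_n)^\dagger$ iff $n\notin S$, and part~2 follows.
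\end{proof}

In particular, both families contain logics that are not recursively axiomatisable.

\subsection{Contractibility is needed}

\begin{proposition}\label{prop:sharp}
For each $m\geq2$, there are a metric logic $L\supseteq L(\R)$ with the finite model property, an $L$-frame $\F$, and a surjective p-morphism $q:\HH\to\F$, such that the order complex of each set in definition~\ref{def:sub} is either contractible or an $(m-2)$-sphere, but $\HH$ is not an $L$-frame.
\end{proposition}

\begin{proof}
Let $M=\{1,\ldots,m\}$ and $K=[0,1]^M$. Put $E_i=\{x:x_i=0\}$ for $i\in M$, and let the later marks be empty. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, if a simplex with $m$ vertices is covered by $m$ open sets, the $i$th of which misses the $i$th facet, then these sets have a common point. Applying this to the simplices $\{x\in K:\sum_ix_i=\delta\}$ for small $\delta>0$, we see that $K$ validates
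\[
\psi=\Big(\bigwedge_{i\in M}e_i\wedge\bod\Big(\bigvee_{i\in M}p_i\wedge\bigwedge_{i\in M}(p_i\to\Box p_i\wedge\neg e_i)\Big)\Big)\to\did\bigwedge_{i\in M}p_i.
\]
The sets $v_I=\{x\in K:x_i>0\iff i\in I\}$, for $I\sub M$, form a regular partition of $K$. Take $X$ as in proposition~\ref{prop:sim}, let $\F$ be the frame of the extended partition, and let $L=L(|\F|)$. By theorem~\ref{thm:greatest}, $\F$ is an $L$-frame and $\psi^\dagger\in L(X)\sub L$.

The only worlds of $\F$ that see $v_M$ are the $v_I$. Form $\HH$ by replacing $v_M$ with reflexive worlds $u_J$, for the non-empty proper subsets $J$ of $M$, ordered by inclusion. Let $v_I$ see $u_J$ iff $I\sub J$, and let each $u_J$ see all the successors of $v_M$ other than $v_M$ itself. Sending each $u_J$ to $v_M$ and fixing the other worlds gives a p-morphism $q$ onto $\F$. The set of all the $u_J$, which is seen by $v_\emptyset$, has an $(m-2)$-sphere as its order complex. Every other set in definition~\ref{def:sub} has a member that sees all of it.

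Pull back to $\HH$ the values $\{A\},\{B\}$ of $a,b$. Then $\eps_0$ defines the set of the $v_I$ and $u_J$, and for $i\in M$, $\eps_i$ defines $\{v_I:i\notin I\}$. Make $p_i$ true at the $v_I$ with $i\in I$ and the $u_J$ with $i\in J$. In the subframe defined by $\eps_0$, the formula $\psi$ fails at $v_\emptyset$. By lemma~\ref{lem:rel}, $\HH$ does not validate $\psi^\dagger$.
\end{proof}

\subsection{Kripke incompleteness}

In this subsection, frames may be infinite. The point of the next proof is that a continuous real function can vary on a connected space, but not on a connected frame.

\begin{theorem}\label{thm:incomplete}
There is a Peano continuum $X$ such that $L(\R)\sub L(X)\sub L(\R^2)$ and $L(X)$ is not the logic of any class of Kripke frames.
\end{theorem}

\begin{proof}
Let $K$ be the triangle $\{(u,v):0\leq v\leq u\leq1\}$. Mark the origin, and for each rational $r\in[0,1]$ mark the sets given by $v\leq ru$ and by $v\geq ru$. Call the corresponding constants $o$, $l_r$ and $g_r$. The following are valid in $K$, for all $r$ and all $r'>r$:
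\begin{gather*}
\axG_1,\qquad\neg\did o,\qquad o\to\did l_0\wedge\did g_1,\qquad l_1,\\
l_r\vee g_r,\qquad l_r\wedge g_{r'}\to o,\qquad\did l_r\to l_r,\qquad\did g_r\to g_r.
\end{gather*}
Let $X$ be as in proposition~\ref{prop:sim}. Then $(\neg o)^\dagger\notin L(X)$. We show that this formula is valid in every Kripke frame for $L(X)$.

If not, lemma~\ref{lem:rel} gives a transitive frame that validates the displayed formulas and has a world $x$ satisfying $o$. No world in $R(x)$ satisfies $o$. For $y\in R(x)$, let $f(y)=\inf\{r:y\models l_r\}$. Suppose that $xRyRz$. Then $f(y)\leq f(z)$, by $\did l_r\to l_r$. If the inequality were strict, there would be $r<r'<f(z)$ with $y\models l_r$. Then $z\models g_{r'}$, so $y\models g_{r'}$, so $y\models o$, which is false. Hence $f(y)=f(z)$.

Let $p_0$ hold on the part of $R(x)$ where $f=0$, and $p_1$ on the rest of $R(x)$. Both parts are closed under $R$. Both are non-empty, since $f=0$ at a successor of $x$ satisfying $l_0$, and $f=1$ at one satisfying $g_1$. So $\axG_1$ fails at $x$, a contradiction.
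\end{proof}

\subsection{The set of all logics}

There are countably many formulas, so sets of formulas can be regarded as points of Cantor space. We use the following facts from \cite{Kechris}: Borel sets are analytic; analytic sets are closed under finite products, finite intersections and projections; and the set of well-founded trees on $\omega$ is not analytic.

\begin{theorem}\label{thm:analytic}
Let $\mathcal A$ be any set of logics of topological spaces that contains $L(X)$ for every plane Peano continuum $X$ validating $L(\R)$. Then $\mathcal A$ is not analytic. In particular, the set of logics of dense-in-themselves metric spaces is not analytic.
\end{theorem}

\begin{proof}
Index the constants $e_1,e_2,\ldots$ by the finite sequences $t$ of natural numbers, writing $\langle\rangle$ for the empty sequence. For a non-empty tree $T$ on $\omega$, let $\Phi_T$ consist of L\"ob's formula $\bod(\bod p\to p)\to\bod p$ and the formulas
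\[
e_t\to\did e_{t'},\quad\mbox{for $t'\in T$ an immediate successor of $t$.}
\]
L\"ob's formula is valid in a space iff the space is scattered \cite{Esakia}.

\Claim1 $T$ is well founded iff some $L\in\mathcal A$ contains $\{\ph^\dagger:\ph\in\Phi_T\}$ but not $(\neg e_{\langle\rangle})^\dagger$.
\pfclaim Suppose that $T$ is well founded, with rank function $\rk$, and let $\alpha=\rk\langle\rangle$. Let $K\sub\R$ be a copy of the countable compact ordinal space $\omega^\alpha+1$. For $t\in T$, let $E_t$ be the Cantor--Bendixson derivative of $K$ of order $\rk t$, and for $t\notin T$ let $E_t=\emptyset$. Then $K$ validates $\Phi_T$, and $E_{\langle\rangle}\neq\emptyset$. Proposition~\ref{prop:sim} gives a plane Peano continuum whose logic is as required.

Conversely, given such an $L$, lemma~\ref{lem:rel} provides a space with subsets $E_t$ that validates $\Phi_T$ and has $E_{\langle\rangle}\neq\emptyset$. This space is scattered. If $T$ had an infinite branch, the union of the $E_t$ along the branch would be non-empty and dense in itself. So $T$ is well founded, proving the claim.

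\medskip

Apart from the requirement that $L\in\mathcal A$, the condition on the pair $(T,L)$ in the claim is Borel. So if $\mathcal A$ were analytic, the set of well-founded trees would be analytic too.
\end{proof}

\section{Conclusion}

Table~\ref{table} sets our results beside the corresponding facts for the closure semantics.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lll}
\hline
&closure&derivative\\
\hline
number of logics&one \cite{MT,RS}&continuum (\ref{thm:many})\\
greatest logic&S4&$\KD\axG_1$ \cite{GH}\\
logics with the finite model property&S4&those above $\KD$ whose finite frames\\
&&are closed under subdivision (\ref{thm:main})\\
all decidable&yes&no (\ref{thm:many})\\
all Kripke complete&yes&no (\ref{thm:incomplete})\\
set of all logics&a singleton&not analytic (\ref{thm:analytic})\\
\hline
\end{tabular}
\caption{Logics of non-empty dense-in-themselves metric spaces}\label{table}
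\end{center}
\end{table}

We end with three questions. By theorem~\ref{thm:main}, the first has a positive answer for logics with the finite model property.

\begin{problem}
Is every metric logic the logic of a separable metric space, or even of a Polish space?
\end{problem}

Our criterion quantifies over infinitely many finite frames, and we have not turned it into an algorithm or an axiomatisation.

\begin{problem}
For which frames $\F$ is $L(|\F|)$ decidable, or finitely axiomatisable?
\end{problem}

The proof of theorem~\ref{thm:main} uses disjoint sums, which do not preserve validity in the presence of the universal modality.

\begin{problem}
Is there a similar criterion for languages with the universal or the difference modality?
\end{problem}

\end{document}
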